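\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\eps}{\epsilon}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\zero}[1]{{#1}_{\scriptscriptstyle(0)}}
\newcommand{\one}[1]{{#1}_{\scriptscriptstyle(1)}}
\newcommand{\two}[1]{{#1}_{\scriptscriptstyle(2)}}
\newcommand{\tuno}[1]{{#1}{}^{\scriptscriptstyle<1>}}
\newcommand{\tdue}[1]{{#1}{}^{\scriptscriptstyle<2>}}

\begin{document}

\title[Invariant triples and Hopf algebroids]{Invariant triples and the
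Ehresmann-Schauenburg Hopf algebroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Ehresmann-Schauenburg bialgebroid
$\CL=(P\ot P)^{coH}$ of a left faithfully flat Hopf-Galois extension
$B\subseteq P$ is a left Hopf algebroid. We show that the product of $P$
identifies both $\CL\ot_{B^{op}}\CL$ and $\CL\ot_B\CL$ with
$(P\ot P\ot P)^{coH}$, and that the map to be inverted then becomes the
identity. The proof rests on one elementary descent lemma, which is proved in
full. It needs no antipode, no candidate for the inverse and no coaction of
$\CL$ on $P$. We also recover from it the bialgebroid axioms and the explicit
inverse found by Han and Majid.
\end{abstract}

\maketitle

\section{Introduction}

A quantum principal bundle, or Hopf-Galois extension, consists of an algebra $P$
in the role of total space, a Hopf algebra $H$ coacting on it in the role of
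structure group, and the invariant subalgebra $B$ in the role of base, subject
to a canonical map $P\ot_BP\to P\ot H$ being bijective. A classical principal
$G$-bundle $E$ has a gauge groupoid $(E\times E)/G$. When $P$ is faithfully flat
as a left $B$-module, the quantum counterpart is the Ehresmann-Schauenburg
bialgebroid $\CL=(P\ot P)^{coH}$ of \cite{Sch98}, see also \cite[\S34]{BW}. Han
and Majid \cite[Thm.~4.4]{HM} showed that $\CL$ is a left Hopf algebroid in the
sense of \cite{Sch00}, meaning that a certain map
$\lambda:\CL\ot_{B^{op}}\CL\to\CL\ot_B\CL$ is bijective. Our purpose is to give
a simpler proof of this result under the same hypotheses, which we do in
Theorem~\ref{main}.

The idea can already be seen classically. A composable pair of arrows
$([x,y],[y,z])$ in the gauge groupoid is the same thing as an orbit $[x,y,z]$ of
triples. So is a pair of arrows $([x,z],[y,z])$ with a common end. The map
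$(\gamma,\gamma')\mapsto(\gamma\gamma',\gamma')$, to which $\lambda$ is dual,
just passes from the first description of this orbit to the second. We show that
this argument survives quantisation, with $(P\ot P\ot P)^{coH}$ in place of
$(E\times E\times E)/G$.

We know of two earlier methods of proof. The one in \cite{HM} is to write down
$\lambda^{-1}$ in terms of the translation map, to check that it is well defined
and takes values in the correct space, and to compute both composites. The
other, which is the simplest known to us, is to make $P$ into a left
$\CL$-comodule algebra, to show that it is $\CL$-Galois, and then to show by a
pentagon diagram that a bialgebroid with a faithfully flat Galois extension is
Hopf. For bialgebras, this diagram is due to Takeuchi, see
\cite[Appendix]{Sch03}. For bialgebroids, the last step is in Hobst
\cite[Lem.~4.1.21]{Hob} and in Han and Schauenburg \cite[Lem.~3.12]{HS24}. By
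this route, the theorem is already contained in the treatment of torsors by
B\"ohm and Brzezi\'nski \cite[Sec.~5]{BB}, which builds on \cite{Hob}. There are
also recent versions in which $H$ is a Hopf algebroid \cite{HS25} or a braided
Hopf algebra \cite[Thm.~3.16]{Han}.

With the second method we share the descent isomorphism
$\CL\ot_BP\cong P\ot P$. There, it is inverted to give a coaction of $\CL$,
which has to be shown to be coassociative, to land in a Takeuchi product and to
be multiplicative before the pentagon is available. Here, we just apply it to
each of the two factors of $P\ot P$ and take invariants. The resulting two
isomorphisms involve only the product of $P$, and comparing them with $\lambda$
takes one line. They do not even presuppose that $\CL$ is a bialgebroid.

The tools are standard. Lemma~\ref{descent} is the usual argument behind
Schneider's structure theorem for Hopf modules \cite{Schn}, arranged so that one
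diagram gives both implications, and the way we apply it is close to
\cite[Lem.~2.1]{BB}. The second of our two isomorphisms is an instance of the
monoidal property of associated bundles, cf.\ \cite{Ulb,Sch04}. What we add is
the observation that the two sides of $\lambda$ are the same space of invariant
triples, by one and the same argument, and that this is all that the theorem
requires. None of the results just cited is assumed in the proofs.

Section~\ref{sec2} fixes notation and Section~\ref{sec3} contains the whole
proof. Section~\ref{sec4} is supplementary. It recovers the bialgebroid
structure and the formula of \cite{HM}, and ends with an example.

\section{Hopf-Galois extensions and their bialgebroids}\label{sec2}

This section sets out the definitions, in the conventions of \cite{HM}. Algebras
are unital and over a field $k$.

\subsection{Preliminaries on Hopf-Galois extensions}

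Let $H$ be a Hopf algebra and $P$ a right $H$-comodule algebra, with coaction
$\Delta_R(p)=\zero{p}\ot\one{p}$. For a right comodule $M$ we write
$M^{coH}=\{m\in M\ |\ \Delta_R(m)=m\ot1\}$, and we set $B=P^{coH}$. Throughout,
we assume that
\[
\can:P\ot_BP\to P\ot H,\qquad p\ot_Bq\mapsto p\zero{q}\ot\one{q}
\]
is bijective and that $P$ is faithfully flat as a left $B$-module. The latter
means that a sequence of right $B$-modules is exact if and only if it is exact
after applying $-\ot_BP$. The translation map is
$\tau(h)=\tuno{h}\ot_B\tdue{h}:=\can^{-1}(1\ot h)$. Applying $\id\ot\eps$ to
$\can(\tau(h))=1\ot h$ gives
\begin{equation}\label{tau}
\tuno{h}\tdue{h}=\eps(h)1.
\end{equation}

A {\em Hopf module} is a right $P$-module and right $H$-comodule $M$ such that
\[
\Delta_R(m.r)=\zero{m}.\zero{r}\ot\one{m}\one{r}
\]
for all $m\in M$ and $r\in P$. In this case $M^{coH}$ is a right $B$-module. We
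only need $M=P^{\ot n}$, with the tensor product coaction and with $P$
multiplying the last factor from the right.

\subsection{Preliminaries on the Ehresmann-Schauenburg bialgebroid}

Let
\[
\CL=(P\ot P)^{coH}=\{p\ot q\ |\
\zero{p}\ot\zero{q}\ot\one{p}\one{q}=p\ot q\ot1\},
\]
where here and below $p\ot q$ stands for a finite sum. This is a subalgebra of
$P^e=P\ot P^{op}$, so that $(p\ot q)(u\ot v)=pu\ot vq$. It contains
$s(b)=b\ot1$ and $t(b)=1\ot b$ for $b\in B$, and for $X=p\ot q$ we have
\begin{equation}\label{actions}
t(b)X=p\ot qb=X.b,\qquad s(b)X=bp\ot q,\qquad Xt(b)=p\ot bq.
\end{equation}
The two tensor squares of $\CL$ that we need, and likewise those of $P^e$, are
defined by the relations
\[
t(b)X\ot_BY=X\ot_Bs(b)Y,\qquad Xt(b)\ot_{B^{op}}Y=X\ot_{B^{op}}t(b)Y.
\]
The {\em Ehresmann-Schauenburg bialgebroid} is $\CL$ with source $s$, target
$t$, and coproduct $\Delta(X)=\one{X}\ot_B\two{X}$ and counit given by
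\begin{equation}\label{coprod}
\iota\Delta(p\ot q)=\zero{p}\ot\tau(\one{p})\ot q,\qquad \eps(p\ot q)=pq.
\end{equation}
Here $\iota:\CL\ot_B\CL\to P\ot P\ot_BP\ot P$ is the natural map, which is
usually suppressed. It is part of the setting of \cite{HM} that \eqref{coprod}
defines a left bialgebroid, but we will also reprove this in
Proposition~\ref{bialg}.

\begin{defi}\cite{Sch00}
A left bialgebroid $\CL$ over $B$ is called a left Hopf algebroid when the
following map is bijective:
\[
\lambda:\CL\ot_{B^{op}}\CL\to\CL\ot_B\CL,\qquad
X\ot_{B^{op}}Y\mapsto\one{X}\ot_B\two{X}Y.
\]
\end{defi}

\section{The Hopf property by invariant triples}\label{sec3}

We first give a test for recognising the invariants of a Hopf module, and then
apply it to $P\ot P$ and to $P\ot P\ot P$.

\begin{lem}\label{descent}
Let $M$ be a Hopf module and $f:N\to M^{coH}$ a map of right $B$-modules. Then
$f$ is bijective if and only if
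\[
\hat f:N\ot_BP\to M,\qquad n\ot_Br\mapsto f(n).r
\]
is bijective.
\end{lem}

\begin{proof}
For any right $P$-module $V$, applying $V\ot_P-$ to $\can$ gives a bijection
$\can_V:V\ot_BP\to V\ot H$, $v\ot_Br\mapsto v.\zero{r}\ot\one{r}$. We use this
for $V=M$, and for $V=M\ot H$ with $(m\ot h).r=m.\zero{r}\ot h\one{r}$. The map
$d(m)=\Delta_R(m)-m\ot1$ is right $B$-linear with kernel $M^{coH}$. Setting
$d'=\Delta_R\ot\id-\id\ot\Delta_H$, consider
\[
\xymatrix@C=2.6em{
0\ar[r]&N\ot_BP\ar[r]^-{f\ot\id}\ar[d]_{\hat f}
 &M\ot_BP\ar[r]^-{d\ot\id}\ar[d]^{\can_M}_{\cong}
 &(M\ot H)\ot_BP\ar[d]^{\can_{M\ot H}}_{\cong}\\
0\ar[r]&M\ar[r]^-{\Delta_R}&M\ot H\ar[r]^-{d'}&M\ot H\ot H.}
\]
The left square commutes because $f(n)$ is invariant. The right square commutes
because both paths take $m\ot_Br$ to
\[
\zero{m}.\zero{r}\ot\one{m}\one{r}\ot\two{r}-m.\zero{r}\ot\one{r}\ot\two{r}.
\]
The bottom row is exact. Indeed, $\Delta_R$ is injective and $d'\Delta_R=0$ by
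the comodule axioms, while applying $\id\ot\id\ot\eps$ to $d'(z)=0$ gives
$z=\Delta_R((\id\ot\eps)z)$.

Hence $\hat f$ is bijective if and only if the top row is exact. By faithful
flatness, this is equivalent to exactness of
$0\to N\xrightarrow{f}M\xrightarrow{d}M\ot H$, which says that $f$ maps $N$
bijectively to $M^{coH}$.
\end{proof}

\begin{thm}\label{main}
Let $B\subseteq P$ be an $H$-Galois extension with $P$ faithfully flat as a left
$B$-module. Then its Ehresmann-Schauenburg bialgebroid $\CL$ is a left Hopf
algebroid. More precisely, $\CL\ot_{B^{op}}\CL$ and $\CL\ot_B\CL$ are both
isomorphic to $(P^{\ot3})^{coH}$, in such a way that $\lambda$ becomes the
identity.
\end{thm}

\begin{proof}
Lemma~\ref{descent} for the identity map of $\CL$ says that
\[
\mu:\CL\ot_BP\to P\ot P,\qquad (p\ot q)\ot_Br\mapsto p\ot qr
\]
is bijective. For $i=1,2$, let $B$ act on $P\ot P$ by left multiplication on the
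$i$th factor. This action preserves $\CL$ and commutes with the right action of
$P$, so $\mu$ is left $B$-linear for it. We write $\CL\ot_i-$ for the tensor
product over $B$ formed with this left action and the right action $X.b$. By
\eqref{actions}, $\CL\ot_1\CL$ is $\CL\ot_B\CL$, while $\CL\ot_2\CL$ is
$\CL\ot_{B^{op}}\CL$ with its factors flipped.

Applying $\mu$ to $\CL$ and the $i$th factor of $P\ot P$ gives right $P$-linear
bijections $\mu_i:\CL\ot_i(P\ot P)\to P^{\ot3}$, namely
\begin{align*}
\mu_1\big((p\ot q)\ot_1(u\ot v)\big)&=p\ot qu\ot v,\\
\mu_2\big((p\ot q)\ot_2(u\ot v)\big)&=u\ot p\ot qv.
\end{align*}
If $u\ot v$ lies in $\CL$ as well as $p\ot q$, then the right hand sides are
invariant, since the coaction produces $(\one{p}\one{q})\one{u}\one{v}$ and
$\one{u}(\one{p}\one{q})\one{v}$ respectively. The same formulae therefore
define right $B$-linear maps
\[
f_i:\CL\ot_i\CL\to(P^{\ot3})^{coH}.
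\]
Now $\hat f_i$ is the composite of bijections
\[
\CL\ot_i\CL\ot_BP\xrightarrow{\ \id\ot\mu\ }\CL\ot_i(P\ot P)
\xrightarrow{\ \mu_i\ }P^{\ot3},
\]
so $f_1$ and $f_2$ are bijective by Lemma~\ref{descent}.

Finally, $f_1$ is $\iota$ followed by the product of the two middle factors. For
$X=p\ot q$ and $Y=u\ot v$ in $\CL$, \eqref{coprod} and \eqref{tau} thus give
\[
f_1\lambda(X\ot_{B^{op}}Y)
=\zero{p}\ot\tuno{\one{p}}\tdue{\one{p}}u\ot vq
=p\ot u\ot vq=f_2(Y\ot_2X).
\]
Hence $\lambda=f_1^{-1}\circ f_2\circ\flip$ is bijective.
\end{proof}

\begin{rem}
(1) We did not use the antipode of $H$, flatness of $P$ as a right $B$-module or
exactness of $\ot_k$. The proof therefore holds unchanged for a bialgebra $H$
over any commutative ring.

(2) The link with the pentagon of \cite[Lem.~3.12]{HS24} is that $\mu^{-1}$ is
the Galois map for the coaction of $\CL$ on $P$. One arrives at that diagram by
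tensoring $f_1\lambda=f_2\circ\flip$ with $P$, factorising each $\hat f_i$ as
above and inverting the four copies of $\mu$. It is in this inverted form that
commutativity calls on the comodule algebra axioms.
\end{rem}

\section{Explicit structure maps and an example}\label{sec4}

The bijectivity of $f_1$ and $f_2$ was obtained without reference to the
coproduct, so we can also use it to construct the structure maps of $\CL$. To
compare with the usual formulae, we note that $p\ot q\in P\ot P$ lies in $\CL$
if and only if
\begin{equation}\label{alt}
\zero{p}\ot\tau(\one{p})q=p\ot q\ot_B1,
\end{equation}
because $\id\ot\can$ takes the two sides to
$\zero{p}\ot\zero{q}\ot\one{p}\one{q}$ and $p\ot q\ot1$. This is the form in
which $\CL$ is first defined in \cite{HM}.

\subsection{The coproduct}

In terms of triples, the coproduct is insertion of $1$.

\begin{prop}\label{bialg}
The map $\Delta(p\ot q)=f_1^{-1}(p\ot1\ot q)$ is the unique one obeying
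\eqref{coprod}. Together with $\eps$, it makes $\CL$ a left bialgebroid.
\end{prop}

\begin{proof}
As $f_1$ factors through $\iota$, the latter is injective, which gives
uniqueness. By \eqref{alt}, the map
$\theta(x\ot y\ot z)=\zero{x}\ot\tau(\one{x})y\ot z$ obeys $\theta f_1=\iota$,
which gives \eqref{coprod}. The counit takes values in $B$ since the product of
$P$ is a comodule map. Both $\Delta$ and $\eps$ are $B$-bimodule maps, as the
actions are on the outermost factors.

Under $f_1$, the maps $\eps\ot_B\id$ and $\id\ot_B\eps$ multiply the first two
and the last two factors respectively, so the counit axioms hold. Next, let
$f:\CL\ot_B\CL\ot_B\CL\to(P^{\ot4})^{coH}$ multiply across each $\ot_B$. Then
$\hat f$ consists of three applications of $\mu$, so $f$ is bijective by
Lemma~\ref{descent}. Under $f_1$ and $f$, the maps $\Delta\ot_B\id$ and
$\id\ot_B\Delta$ insert $1$ in the second and third place respectively. Both
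take $p\ot1\ot q$ to $p\ot1\ot1\ot q$, so $\Delta$ is coassociative.

For $X=p\ot q$, $Y=u\ot v$ and $Z=u'\ot v'$ in $\CL$, it follows from
$f_1\Delta(X)=p\ot1\ot q$ that
\[
f_1(\one{X}Y\ot_B\two{X}Z)=pu\ot vu'\ot v'q.
\]
The choices $(Y,Z)=(t(b),1)$ and $(1,s(b))$ both give $p\ot b\ot q$, which proves
the Takeuchi condition $\one{X}t(b)\ot_B\two{X}=\one{X}\ot_B\two{X}s(b)$.
Summing over $Y\ot_BZ=\Delta(W)$ gives $\Delta(X)\Delta(W)=\Delta(XW)$ for
$W\in\CL$. Lastly, $\Delta$ and $\eps$ are unital, and $\eps(XY)$,
$\eps(Xs(\eps(Y)))$ and $\eps(Xt(\eps(Y)))$ are all equal to $puvq$.
\end{proof}

\subsection{The inverse map}

The formula with which the proof in \cite{HM} begins can now be read off. In
particular, the fact that it takes values in $\CL\ot_{B^{op}}\CL$ needs no
separate check.

\begin{cor}
The natural map $\iota':\CL\ot_{B^{op}}\CL\to P^e\ot_{B^{op}}P^e$ is injective.
For $X=p\ot q$ and $Y$ in $\CL$, we have
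\[
\iota'\lambda^{-1}(X\ot_BY)
=(p\ot\tdue{\one{q}})\ot_{B^{op}}(\zero{q}\ot\tuno{\one{q}})Y.
\]
\end{cor}

\begin{proof}
The formula $(p\ot q)\ot_{B^{op}}(u\ot v)\mapsto p\ot u\ot vq$ for the injective
map $f_2\circ\flip$ makes sense on $P^e\ot_{B^{op}}P^e$, so $\iota'$ is
injective. The map
\[
\theta'(x\ot y\ot z)
=(x\ot\tdue{\one{y}}z)\ot_{B^{op}}(\zero{y}\ot\tuno{\one{y}})
\]
is well defined by \eqref{actions}, and $\theta'\circ f_2\circ\flip=\iota'$ by
\eqref{alt} applied to $u\ot v$. Hence $\iota'\lambda^{-1}=\theta'f_1$. As
$f_1(X\ot_B1)=p\ot q\ot1$, this is the claim for $Y=1$. The general case follows
because $\lambda$ and $\iota'$ commute with right multiplication by $Y$ on the
second factor.
\end{proof}

\begin{exa}
Let $H=kG$ be a group algebra and $P=\bigoplus_{g\in G}P_g$ a strongly graded
algebra, so that $B=P_e$ and the product gives $P_g\ot_BP_h\cong P_{gh}$. Then
$\CL=\bigoplus_g\CL_g$ with $\CL_g=P_g\ot P_{g^{-1}}$, and $(P^{\ot3})^{coH}$ is
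the direct sum of the $P_a\ot P_b\ot P_c$ with $abc=e$. The isomorphisms of
Theorem~\ref{main} read
\[
\CL_g\ot_{B^{op}}\CL_h\ \cong\ P_g\ot P_h\ot P_{(gh)^{-1}}\ \cong\
\CL_g\ot_B\CL_{gh}.
\]
Thus $\lambda$ matches up the summands according to the bijection
$(g,h)\mapsto(g,gh)$ of $G\times G$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{BB}
G. B\"ohm and T. Brzezi\'nski, Pre-torsors and equivalences,
J. Algebra 317 (2007) 544--580. Numbering as in the corrected version,
arXiv:math/0607529.

\bibitem{BW}
T. Brzezi\'nski and R. Wisbauer, Corings and Comodules,
London Math. Soc. Lecture Note Series 309, CUP, 2003.

\bibitem{Han}
X. Han, Braided Hopf algebroids and Lie algebroids, arXiv:2609.19563.

\bibitem{HM}
X. Han and S. Majid, Hopf-Galois extensions and twisted Hopf algebroids,
arXiv:2205.11494.

\bibitem{HS24}
X. Han and P. Schauenburg, Hopf Galois extensions of Hopf algebroids,
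arXiv:2406.11058.

\bibitem{HS25}
X. Han and P. Schauenburg, Hopf biGalois theory for Hopf algebroids,
arXiv:2510.17298.

\bibitem{Hob}
D. Hobst, Antipodes in the theory of noncommutative torsors,
PhD thesis, Ludwig-Maximilians-Universit\"at M\"unchen, 2004.
Cited here following \cite{BB}.

\bibitem{Sch98}
P. Schauenburg, Bialgebras over noncommutative rings and a structure theorem for
Hopf bimodules, Appl. Categ. Structures 6 (1998) 193--222.

\bibitem{Sch00}
P. Schauenburg, Duals and doubles of quantum groupoids ($\times_R$-Hopf
algebras), in New Trends in Hopf Algebra Theory, Contemp. Math. 267 (2000)
273--299.

\bibitem{Sch03}
P. Schauenburg, Quantum torsors with fewer axioms, arXiv:math/0302003.

\bibitem{Sch04}
P. Schauenburg, Hopf-Galois and bi-Galois extensions, in Galois Theory, Hopf
Algebras, and Semiabelian Categories, Fields Inst. Commun. 43 (2004) 469--515.

\bibitem{Schn}
H.-J. Schneider, Principal homogeneous spaces for arbitrary Hopf algebras,
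Israel J. Math. 72 (1990) 167--195.

\bibitem{Ulb}
K.-H. Ulbrich, Galois extensions as functors of comodules,
Manuscripta Math. 59 (1987) 391--397.

\end{thebibliography}

\end{document}
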